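\documentclass[10pt,aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\begin{document}

\title{Exact spectra, attainable floral patterns and displacement memory in
higher-order polynomial pp-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, without linearizing, a ring of particles crossed by a vacuum pp-wave
with a single polynomial mode $m\geq3$ of fixed polarization. For weak pulses
the radial harmonic $qm$ is of order at least
$q+2\lceil(q-1)/(m-2)\rceil$ in the amplitude, with equality for pulses of one
sign. This explains the spectral purity of the known floral patterns. At finite
amplitude only the symmetry constrains the spectrum: suitable smooth pulses
approximate every even, $2\pi/m$-periodic radial profile, together with its
derivatives. The displacement memory predicted at first order does not hold
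exactly, since the particles left at rest by any nonzero pulse form a set of
zero area. Nevertheless, any finite set of particles can be left exactly at rest
in any configuration compatible with the symmetry.
\end{abstract}

\maketitle

\section{Introduction}

A burst of gravitational radiation can leave a lasting trace in the motion of
free particles \cite{christodoulou,thorne}. Sandwich waves allow this memory to
be studied exactly, because the particles begin and end in flat spacetime.
Particles initially at rest usually emerge with constant relative velocity,
which is the \textit{velocity memory effect} (VM) \cite{zhang2017}. If they
return to rest at new positions, one speaks of the \textit{displacement memory
effect} (DM). For plane waves, Zhang and Horvathy found DM at special amplitudes
\cite{zhang2024}, and Ben Achour and Uzan classified the conditions for each
effect \cite{achour}.

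Plane waves are the case $m=2$ of the vacuum pp-waves
\begin{gather}
 ds^2=H\,du^2+dx^2+dy^2-2\,du\,dv,\label{metric}\\
 H=A_mf(u)\,\Re z^m,\qquad z=x+iy.\label{profile}
\end{gather}
Their transverse geodesic equations are linear, so a ring can only become an
ellipse, possibly degenerate. For $m\geq3$ the equations are nonlinear, and the
motion is chaotic when $f$ is constant \cite{podolsky1998,rossetto}.
Podolsk\'y and Vesel\'y solved the case of one impulse and showed that a ring
becomes a hypotrochoid, which develops $m$ cusps and then $m$ loops
\cite{podolsky1999}.

Carneiro, de Carvalho, Lobo and Cabral observed such floral patterns
numerically for Gaussian pulses \cite{carneiro1}. In Ref.~\cite{carneiro2} the
same authors derived them for a general pulse to first order in $A_m$. At that
order the radial displacement contains only the angular mode $n=m$, and a pulse
with $\int f\,du=0$ and $\int uf\,du\neq0$ gives DM. They also noted that
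symmetry allows only the modes $n=qm$, and found numerically that those with
$q\geq2$ are very small.

In this paper we obtain the exact counterparts of these results for every
$m\geq3$. We determine the order at which each harmonic appears
(Sec.~\ref{weak}) and show that strong pulses produce every radial spectrum
allowed by symmetry (Sec.~\ref{strong}). We then prove that DM is impossible
for a continuous cloud of particles (Sec.~\ref{nogo}), whereas a finite ring
admits exact DM with a prescribed pattern (Sec.~\ref{finite}).

The last result uses the methods of geometric control \cite{agrachev}, whose
application to ensembles of points is developed in Ref.~\cite{sarychev}. The
closest result known to us is due to Kazandjian, Pozzoli and Sigalotti
\cite{kazandjian}, who steer finite ensembles of Newtonian particles by means of
several independently modulated potentials. Here there is a single free function
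$f(u)$, and it multiplies a harmonic polynomial.

\section{Geodesic structure of higher-order polynomial modes}\label{setup}

We first collect the properties of the geodesics needed below. Throughout,
$m\geq3$ and
\begin{equation}
 \nu=m-1,\qquad \mu=2m-4,\qquad F(u)=\frac{m}{2}A_mf(u).
\end{equation}
A different fixed polarization only rotates the transverse plane. With $u$ as
affine parameter, the geodesic equations reduce to
\begin{equation}\label{geo}
 \ddot z=F(u)\,\bar z^{\nu},\qquad
 \dot v=\tfrac12\left(H+|\dot z|^2\right)+\text{const}.
\end{equation}
A \textit{pulse} is a real function $F$ that is continuous on $[u_i,u_f]$ and
zero outside. A \textit{smooth pulse} is, in addition, $C^\infty$ on the whole
line. Particles start at rest at $u_i$. Some may reach infinity at finite $u$,
and we say that a particle \textit{survives} if its geodesic extends to $u_f$.
It has DM if also $\dot z(u_f)=0$. By Eq.~\eqref{geo}, its longitudinal velocity
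is then restored as well.

The equation for $z$ is invariant under the dihedral group $\mathbb D_m$
generated by $z\mapsto e^{2\pi i/m}z$ and $z\mapsto\bar z$. We call the $m$
reflection axes \textit{mirrors}. There are also two scalings: if $z(u)$ is a
solution for $F(u)$ and $\lambda>0$, then
\begin{equation}\label{scaling}
 \begin{aligned}
 \lambda z(u)\quad&\text{is a solution for}\quad\lambda^{2-m}F(u),\\
 z(\lambda u)\quad&\text{is a solution for}\quad\lambda^2F(\lambda u).
 \end{aligned}
\end{equation}
The second one allows any construction to be fitted into a prescribed interval
$[u_i,u_f]$.

For a surviving ring $z(u_i,\theta)=Re^{i\theta}$, the radial displacement
studied in Ref.~\cite{carneiro2} is
\begin{equation}
 u_r(\theta)=\Re\!\left[e^{-i\theta}z(u_f,\theta)\right]-R .
\end{equation}
By the dihedral invariance it is even and $2\pi/m$-periodic. Real functions with
these two properties will be called \textit{symmetric}. Hence
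\begin{equation}\label{fourier}
 u_r=\frac{a_0}{2}+\sum_{q\geq1}a_{qm}\cos(qm\theta),
\end{equation}
with amplitudes $C_{qm}=|a_{qm}|$ and spectral purity
$\Pi_m=C_m^2/\sum_{q\geq1}C_{qm}^2$.

Strong pulses will be built from free flights and impulses. With $p=\dot z$,
these act as
\begin{equation}
 T_t(z,p)=(z+tp,\,p),\quad K_s(z,p)=(z,\,p+s\bar z^{\nu}).
\end{equation}
A \textit{train} is a finite composition of such maps with $t\geq0$ and
$s\in\mathbb R$.

Every train is a limit of smooth pulses. To see this, replace each impulse by
$F=(s/\epsilon)\chi(u/\epsilon)$ on an inserted interval of length $\epsilon$,
where $\chi$ is a smooth bump of unit integral supported in $(0,1)$. In the
variable $u/\epsilon$ the equations become
\begin{equation}\label{smoothing}
 z'=\epsilon p,\qquad p'=s\chi\,\bar z^{\nu},
\end{equation}
and at $\epsilon=0$ they give exactly $K_s$. Continuous dependence on
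$\epsilon$ implies survival for small $\epsilon$ and convergence to $K_s$,
uniformly for bounded $(z,p,s)$. The right-hand sides are polynomial, so the
same argument applies when $z$ and $p$ are functions of $\theta$ in the Banach
algebra $C^k(S^1)$.

Two opposite impulses produce a force of a different type. For $c\geq0$ and
$s=\sqrt{c/(\nu\epsilon)}$, direct expansion gives
\begin{equation}\label{radialkick}
 \begin{gathered}
 K_{-s}T_\epsilon K_s=J_c+O(\sqrt\epsilon),\\
 J_c(z,p)=\left(z,\,p-c|z|^{\mu}z\right),
 \end{gathered}
\end{equation}
again uniformly on bounded sets, also in $C^k(S^1)$. The kick $J_c$ is radial,
isotropic and always directed toward the axis. It is the ponderomotive force of
Kapitza \cite{landau}. For $m=3$ the same mechanism underlies the sextupole
correctors of electron optics \cite{rose}.

\section{Nonlinear response of particle rings}

\subsection{Fourier spectrum to all orders}\label{weak}

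We begin with the expansion in the amplitude. Let $g=R^{m-2}F$ and define
\begin{equation}
 \kappa=\int_{u_i}^{u_f}(u_f-s)|g(s)|\,ds,\qquad
 \kappa_*=\frac{(\nu-1)^{\nu-1}}{\nu^{\nu}} .
\end{equation}
We shall prove the following.

\textit{If $\kappa\leq\kappa_*$, the whole ring survives and, for every
$q\geq1$,}
\begin{equation}\label{bound}
 C_{qm}\leq\frac{R}{m-2}\left(\frac{\kappa}{\kappa_*}\right)^{n_q},\quad
 n_q=q+2\left\lceil\frac{q-1}{m-2}\right\rceil .
\end{equation}
\textit{For every nonzero pulse of one sign, $C_{qm}$ is exactly of order
$|A_m|^{n_q}$ as $A_m\to0$.}

Writing $z=Re^{i\theta}\zeta$ and $w=e^{-im\theta}$, Eq.~\eqref{geo} becomes
\begin{equation}
 \zeta=1+w\,{\cal I}[\bar\zeta^{\nu}],\quad
 {\cal I}[h](u)=\int_{u_i}^u(u-s)g(s)h(s)\,ds.
\end{equation}
It is convenient to treat $w$ and $\bar w$ as independent variables $\alpha$ and
$\beta$, and to consider
\begin{equation}\label{pair}
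 \zeta=1+\alpha\,{\cal I}[\eta^{\nu}],\qquad
 \eta=1+\beta\,{\cal I}[\zeta^{\nu}].
\end{equation}
Iteration gives a unique formal series
\begin{equation}\label{series}
 \zeta=1+\sum_{j\geq1,\,k\geq0}\zeta_{jk}(u)\,\alpha^j\beta^k ,
\end{equation}
and $\eta$ is the same series with $\alpha$ and $\beta$ exchanged. Each
$\zeta_{jk}$ is a sum of $N_{jk}$ real nested integrals, and each of these
contains $j+k$ factors of $g$.

The numbers $N_{jk}$ are found by replacing ${\cal I}$ with $1$. Then
$U=\zeta-1$ satisfies $U=\alpha[1+\beta(1+U)^\nu]^\nu$, and Lagrange inversion
gives
\begin{equation}\label{count}
 N_{jk}=\frac1j\binom{\nu j}{k}\binom{\nu k}{j-1}.
\end{equation}
Since $\sup|{\cal I}[h]|\leq\kappa\sup|h|$, we have
$|\zeta_{jk}|\leq N_{jk}\kappa^{j+k}$. The sum $1+\sum N_{jk}\kappa^{j+k}$ is
the smallest positive root of $Z=1+\kappa Z^\nu$. This root exists for
$\kappa\leq\kappa_*$ and equals $\nu/(\nu-1)$ at $\kappa_*$, so that
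\begin{equation}\label{sum}
 \sum N_{jk}\,\kappa_*^{\,j+k}=\frac{1}{m-2}.
\end{equation}
For $\kappa\leq\kappa_*$ and $\alpha=\bar\beta=w$, the series therefore
converges absolutely and uniformly, and its sum is the exact geodesic. Taking
the real part, we obtain
\begin{equation}\label{coeff}
 a_{qm}=R\sum_{|j-k|=q}\zeta_{jk}(u_f),\qquad q\geq1 .
\end{equation}

By Eq.~\eqref{count}, a term is present precisely when $k\leq\nu j$ and
$j-1\leq\nu k$. If $j=k+q$, this means $k\geq(q-1)/(m-2)$, and the lowest order
$j+k$ is $n_q$. If $k=j+q$, it requires $j\geq q/(m-2)$, which gives no lower
order. Equation~\eqref{bound} now follows from Eqs.~\eqref{sum} and
\eqref{coeff}. If $g$ has one sign, all the nested integrals of a given order
are nonzero at $u_f$ and have a common sign. They cannot cancel, which proves
that $n_q$ is sharp.

For such pulses the series has a larger range of validity. Replace $g$ by $|g|$
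and set $\alpha=\beta=1$. The iterates of Eq.~\eqref{pair} then increase and are
bounded by the solution of $X=1+{\cal I}[X^\nu]$. This solution describes a
particle on a stretching direction, where $w=\operatorname{sgn}g$. Thus, for a
pulse of one sign, Eq.~\eqref{series} converges absolutely whenever the ring
survives.

Symmetry alone would allow the mode $2m$ at second order, but $n_2=4$ for every
$m\geq3$. Consequently, if the first-order response is nonzero,
\begin{equation}
 C_{2m}/C_m=O(A_m^3),\qquad 1-\Pi_m=O(A_m^6).
\end{equation}
The only second-order term is the isotropic shift
$\zeta_{11}=\nu\,{\cal I}[{\cal I}[1]]$. For $f=e^{-u^2/\Lambda^2}$ with
negligible tails, it is
\begin{equation}
 \zeta_{11}(u_f)=\frac{\nu m^2A_m^2R^{\mu}}{4}
 \left(\sqrt{\frac{\pi}{2}}\,\Lambda^3u_f-\frac{\pi\Lambda^4}{4}\right).
\end{equation}
With $A_m=R=u_f=1$ and $\Lambda=0.15$, this formula gives $1.72\times10^{-2}$
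for $m=3$ and $4.60\times10^{-2}$ for $m=4$. The mean shifts reported in
Ref.~\cite{carneiro2} are $1.73\times10^{-2}$ and $4.62\times10^{-2}$.

\subsection{Attainable patterns at finite amplitude}\label{strong}

We now remove the restriction on the amplitude. The dominance of $n=m$ is then
lost, as the following statement shows.

\textit{Let $\rho(\theta)$ be any symmetric function of class $C^k$, $k\geq0$,
and let $R>0$ and $\epsilon>0$. There is a smooth pulse under which the whole
ring of radius $R$ survives and}
\begin{equation}\label{universal}
 \left\|z(u_f,\theta)-\rho(\theta)e^{i\theta}\right\|_{C^k}<\epsilon .
\end{equation}
\textit{The closure of the set of attainable radial displacements is therefore
exactly the space of symmetric functions.}

All limits in this subsection are taken in $C^k$. Let ${\cal R}$ be the closure
of the set of curves obtained by applying trains to the resting ring. By
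Eq.~\eqref{smoothing}, it suffices to show that $\rho e^{i\theta}\in{\cal R}$.

Suppose that a train produces the curve $z(\theta)$ with velocities $p(\theta)$.
Appending the impulse $K_{\tau/t}$ and the flight $T_t$ gives the curve
$z+tp+\tau\bar z^\nu$. Using $J_{\tau/t}$ instead gives $z+tp-\tau|z|^\mu z$.
The earlier velocities drop out as $t\to0$. By continuity, ${\cal R}$ is
invariant under the maps
\begin{align}
 P_\tau(z)&=z+\tau\bar z^{\nu},&&\tau\in\mathbb R,\\
 Q_\tau(z)&=z\left(1-\tau|z|^{\mu}\right),&&\tau\geq0 .
\end{align}
The second map acts only on the signed radius, since
$Q_\tau(re^{i\varphi})=Q_\tau(r)e^{i\varphi}$ for real $r$.

Let ${\cal C}$ be the set of symmetric $C^k$ functions $h$ such that
\begin{equation}
 (b+ch)e^{i\theta}\in{\cal R}\quad\text{for all }b\in\mathbb R,\ c>0 .
\end{equation}
This set is closed and invariant under $h\mapsto b+ch$ with $c>0$. Our aim is to
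show that it contains every symmetric function.

The main step is that an infinitesimal radial deformation can be magnified
without distortion. Fix a real $r\neq0$ and suppose that ${\cal R}$ contains
curves
\begin{equation}\label{germ}
 (r+\delta h_\delta)\,e^{i\varphi_\delta},\qquad
 h_\delta\to h,\quad\varphi_\delta-\theta\to0,
\end{equation}
as $\delta\to0^+$, with $h_\delta$ and $\varphi_\delta$ real and $h$ symmetric.
We claim that $h\in{\cal C}$. Given $a>0$ and $b\in\mathbb R$, put
\begin{equation}
 \ell=r-\frac{ar}{\delta},\qquad
 \tau_1=\frac{a}{\delta r^{\mu}},\qquad
 \tau_2=\frac{1-b/\ell}{\ell^{\mu}} .
\end{equation}
Since $\mu$ is even and $|\ell|\to\infty$, both $\tau_1$ and $\tau_2$ are
positive for small $\delta$. The binomial expansion gives, for bounded real
$\xi$,
\begin{align}
 Q_{\tau_1}(r+\delta h_\delta)&=\ell-(\mu+1)ah+o(1),\\
 Q_{\tau_2}(\ell+\xi)&=b-\mu\xi+O(1/\ell).
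\end{align}
The angle is not changed by either map. The images of the curves \eqref{germ}
thus converge to $[b+\mu(\mu+1)ah]e^{i\theta}$, which proves the claim.

The initial ring shows that $0\in{\cal C}$. Now take $h\in{\cal C}$ and write
$Y=\cos m\theta$. For any real $a$,
\begin{equation*}
 P_{a\delta}\!\left[(1+\delta h)e^{i\theta}\right]
 =e^{i\theta}\!\left[1+\delta h+a\delta e^{-im\theta}+O(\delta^2)\right].
\end{equation*}
This curve has radius $1+\delta(h+aY)+O(\delta^2)$ and angle
$\theta+O(\delta)$. Next, for $\tau=1/(\mu+1)$ the radii $\pm1$ are critical
points of $Q_\tau$, and
\begin{equation*}
 Q_\tau(\pm1+\delta h)
 =\pm\left(\frac{\mu}{\mu+1}-\frac{\mu}{2}\,\delta^2h^2\right)+O(\delta^3).
\end{equation*}
Both families have the form \eqref{germ}, the second with $\mu\delta^2/2$ as the
small parameter. Hence ${\cal C}$ is invariant under
\begin{equation}\label{operations}
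 h\mapsto h+aY,\qquad h\mapsto\pm h^2 .
\end{equation}

These operations generate multiplication by $Y$. The idea of obtaining products
from squares, one at a time, is familiar from the approximation theory of narrow
neural networks \cite{kidger}. As $t\to0^+$,
\begin{align}
 \frac{1-(1+th)^2}{2t}&\to-h,\\
 \frac{(1+taY+t^2h)^2-1-2taY}{2t^2}&\to h+\frac{a^2}{2}Y^2,\\
 \frac{(Y+th)^2-Y^2}{2t}&\to Yh .
\end{align}
The first limit shows that ${\cal C}=-{\cal C}$. Together with the second, it
shows that any real multiple of $Y^2$ may be added to an element of ${\cal C}$.
The left-hand side of the third then belongs to ${\cal C}$, and so does $Yh$.

Starting from $0$ and repeating $h\mapsto Yh+b$, we obtain every polynomial in
$Y$, that is, every finite sum of the functions $\cos(qm\theta)$. By Fej\'er's
theorem these sums are dense among symmetric $C^k$ functions. This proves
Eq.~\eqref{universal}.

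For example, take $k=2$ and $\rho=R+a\cos(qm\theta)$ with $0<a<R$ and $q\geq2$.
For small $\epsilon$ the final ring has exactly $qm$ petals, and $\Pi_m$ is as
close to zero as we wish. A pure $m=3$ wave can thus produce a flower with six,
nine or any multiple of three petals.

The late-time pattern can also be prescribed. After the pulse,
$z(u)/u\to\dot z(u_f)$. Given a positive symmetric $C^k$ function $\sigma$,
choose a train that approximates $\rho=-\sigma^{1/(\mu+1)}$ and append $J_c$
with large $c$. Then $\dot z(u_f)/c$ is arbitrarily close to
$\sigma(\theta)e^{i\theta}$, and this remains true after the train is smoothed.

\subsection{Post-pulse memory of a continuous cloud}\label{nogo}

We turn to the distinction between DM and VM. Let
${\cal F}(u)=\int_{u_i}^uF\,ds$ and suppose that ${\cal F}(u_f)=0$, which is the
first-order condition for DM. Differentiating the term $\zeta_{11}$ and
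integrating by parts, we find that a particle starting at $z_0$ near the axis
leaves with velocity
\begin{equation}\label{inward}
 \dot z(u_f)=-\nu|z_0|^{\mu}z_0\int_{u_i}^{u_f}{\cal F}^2du
 +O\!\left(|z_0|^{3m-5}\right).
\end{equation}
The integral is positive for every nonzero pulse. The pattern that is stationary
at first order therefore contracts at second order. No choice of amplitude or
pulse shape removes this obstruction for an extended cloud, even far from the
axis.

\textit{For any nonzero pulse, only countably many particles on each straight
line through the axis have DM. In particular, the initial positions with DM form
a set of zero area.}

Write the line as $z_0=\lambda e^{i\theta}$ with $\lambda\in\mathbb R$. The
values of $\lambda$ for which the particle survives form an open set, and
$\dot z(u_f)$ is real analytic on it. If $\dot z(u_f)$ had uncountably many
zeros, they would accumulate inside one of the component intervals $I$. It would
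then vanish on all of $I$.

For $\lambda\in I$, consider the action and the kinetic integral,
\begin{equation}
 \begin{aligned}
 S&=\int_{u_i}^{u_f}\!\left(\frac12|\dot z|^2+\frac Fm\Re z^m\right)du,\\
 E&=\int_{u_i}^{u_f}|\dot z|^2du .
 \end{aligned}
\end{equation}
On solutions, $dS/d\lambda$ is the boundary term
$[\Re(\dot{\bar z}\,\partial_\lambda z)]_{u_i}^{u_f}$. It vanishes, so $S$ is
constant on $I$. Moreover, integrating the virial identity
\begin{equation}
 \frac{d}{du}\Re(\bar z\dot z)=|\dot z|^2+F\,\Re z^m
\end{equation}
gives $\int F\,\Re z^m\,du=-E$. Therefore
\begin{equation}\label{virial}
 S=\frac{m-2}{2m}\,E .
\end{equation}
Because $m\neq2$, $E$ is also constant on $I$. The Cauchy--Schwarz inequality
now gives
\begin{equation}\label{apriori}
 |z(u)|\leq|\lambda|+\sqrt{(u_f-u_i)E},\qquad\lambda\in I .
\end{equation}

Suppose that $I$ has a finite endpoint. By continuous dependence, the geodesic
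starting there satisfies Eq.~\eqref{apriori} for as long as it exists. Its
acceleration is then bounded, so it survives, which contradicts the maximality
of $I$. Thus $I=\mathbb R$. The particle at $\lambda=0$ never moves, and hence
$E=0$ for all $\lambda$. This requires $F\equiv0$, a contradiction. The
statement about the area follows by integration in polar coordinates.

By Eq.~\eqref{scaling}, a given particle off the axis can have DM for only
countably many amplitudes of a given pulse shape. Likewise, a given pulse can
leave an entire ring at rest for at most countably many radii. For a train there
is no such radius. Indeed, after $j\geq1$ nonzero impulses at distinct times,
induction shows that the velocity on the ring is a trigonometric polynomial in
$\theta$ of exact degree $\nu^j$.

Equation~\eqref{virial} also explains why plane waves behave differently. By
Eq.~\eqref{geo}, $S$ is the shift in $v$ relative to free motion. For $m=2$ it
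vanishes on every DM trajectory, as found in Ref.~\cite{zhang2024}, and places
no restriction on $E$. At a critical amplitude a whole line of particles then
has DM. For $m\geq3$, every DM particle off the axis acquires a strictly
positive shift.

\subsection{Displacement memory of finite rings}\label{finite}

The preceding argument does not apply to finitely many particles. For them, any
pulse must respect the symmetry and, by uniqueness of geodesics, cannot bring
two particles to rest at the same point. We show that there are no other
restrictions.

\textit{Let $X$ be a finite $\mathbb D_m$-invariant set of nonzero points, and
let $\phi:X\to\mathbb C\setminus\{0\}$ be any injective map that commutes with
$\mathbb D_m$. There is a smooth pulse that carries each particle $z_0\in X$
from rest to exact rest at $\phi(z_0)$.}

Choose one particle $z_a$ from each orbit in $X$, with $a=1,\ldots,N$. Let $L_a$
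be the mirror containing $z_a$ if there is one, and $L_a=\mathbb C$ otherwise.
The state $\xi_a=(z,p)$ of this particle remains in $L_a\times L_a$. Define $M$
as the set of states $\xi=(\xi_1,\ldots,\xi_N)$ in $\prod_a(L_a\times L_a)$ such
that
\begin{equation}\label{distinct}
 \xi_a\neq\gamma\xi_b\qquad(\gamma\in\mathbb D_m),
\end{equation}
except when $a=b$ and $\gamma$ fixes $z_a$. Each excluded set is a linear
subspace of real codimension at least two, so $M$ is a connected manifold. It is
preserved by every bijection of phase space that commutes with $\mathbb D_m$.
The assumptions on $\phi$ imply that $M$ contains both the initial state and the
target state. We must join them by a pulse.

\paragraph{Infinitesimal motions.}
The flows $T_t$ and $K_s$ are generated by $H_0=|p|^2/2$ and a multiple of
$V=\Re z^m$. Let $\mathfrak g$ be the Lie algebra that these two functions
generate under the Poisson bracket. We first show that its Hamiltonian vector
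fields, acting on all particles at once, span every tangent space of $M$.

If two functions of position belong to $\mathfrak g$, so does
\begin{equation}
 W*W'\equiv\{W,\{W',H_0\}\}=\nabla W\cdot\nabla W' .
\end{equation}
With $r=|z|$ and $W_{jl}=r^{2+j\mu-2l}V^l$, differentiation gives
\begin{align}
 V*V&=m^2W_{10},\\
 W_{10}*W_{jl}&=(\mu+2)(\deg W_{jl})\,W_{j+1,l},\\
 V*W_{jl}&=m(2+j\mu-2l)W_{j,l+1}\nonumber\\
 &\quad+lm^2W_{j+1,l-1}.
\end{align}
The first two relations give $W_{j0}\in\mathfrak g$ for all $j\geq1$. Since
$2+j\mu-2l>0$ for $j>l$, induction on $l$ in the third gives
$W_{jl}\in\mathfrak g$ for all $j>l\geq0$. It follows that
\begin{equation}\label{potentials}
 W=r^{\mu+2}\,\Theta\!\left(r^{\mu},\,r^{\mu-2}V\right)\in\mathfrak g
\end{equation}
for every polynomial $\Theta$.

The two arguments of $\Theta$ determine $r$ and $\cos(m\arg z)$, so they
separate the orbits of $\mathbb D_m$ in the punctured plane. Their gradients are
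independent off the mirrors, and on a mirror they span that mirror. The value
and gradient of a polynomial $\Theta$ can be prescribed at finitely many
distinct points. We can therefore prescribe $\nabla W$ at any $N$ nonzero points
in distinct orbits, provided that it is tangent to the mirror at points lying on
one.

Next, $W(z+tp)$ belongs to $\mathfrak g$ for every $t$, because its finite
Taylor series in $t$ consists of repeated brackets of $W$ with $H_0$. Its vector
field at $\xi_a$ is $(te_a,-e_a)$, where $e_a$ is $\nabla W$ evaluated at the
position $z+tp$ of that particle. By Eq.~\eqref{distinct}, for all but finitely
many $t$ these positions are nonzero, lie in distinct orbits, and lie on a
mirror only if $L_a$ is that mirror. For such $t$ the vectors $e_a\in L_a$ are
arbitrary. Two different values of $t$ then span the tangent space of $M$.

\paragraph{Reversal of free flight.}
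A train contains only flights with $t\geq0$. To overcome this restriction we use
recurrence, as in the classical controllability arguments of
Refs.~\cite{lobry,agrachev}. The confinement that it requires is supplied by
Eq.~\eqref{radialkick}.

Call a map of $M$ \textit{admissible} if it sends each $\xi$ into the closure of
the set reached from $\xi$ by trains. Trains are continuous, so compositions and
pointwise limits of admissible maps are admissible. Thus $J_c$ is admissible.
For $t\geq0$ and $c>0$, so is
\begin{equation}
 \Phi^c_t=\lim_{j\to\infty}\left(T_{t/j}J_{ct/j}\right)^j,
\end{equation}
which is the flow of the central force $\ddot z=-c|z|^\mu z$.

In this force field, a particle with zero angular momentum oscillates
periodically along a line. Otherwise its radius is periodic or constant, because
the effective potential is strictly convex and confining. In both cases the
motion is a periodic one combined with a uniform rotation. The $N$ particles
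therefore move quasiperiodically, and for each $\xi$ there are times
$t_j\to\infty$ with $\Phi^c_{t_j}\xi\to\xi$. Consequently
\begin{equation}
 \Phi^c_{-t}\xi=\lim_{j\to\infty}\Phi^c_{t_j-t}\xi ,
\end{equation}
and $\Phi^c_{-t}$ is admissible. Letting $c\to0$ shows that $T_{-t}$ is
admissible.

The Chow--Rashevskii theorem \cite{agrachev} states that if the Lie algebra
generated by some vector fields spans every tangent space of a connected
manifold, then their flows, taken in both directions, join any two points. We
conclude that the states reached by trains from any $\xi$ are dense in $M$.

\paragraph{Exact arrival with a smooth pulse.}
Let $\xi$ and $\eta$ be the initial and target states. We follow Krener's
construction \cite{krener}. Starting from $\eta$, apply in succession flows
chosen among $T_{-t}$, $K_t$ and $K_{-t}$, with $t>0$. As long as the parameters
sweep out a submanifold of dimension less than $\dim M$, one of the generators
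fails to be tangent to it somewhere, since otherwise all their brackets would be
tangent. Following that generator for a short time raises the dimension by one.

We obtain a train $\omega(\mathbf t)$, depending on $\dim M$ positive
parameters, for which $\mathbf t\mapsto\omega(\mathbf t)^{-1}\eta$ is a
diffeomorphism between two open sets. By density, there are a train $\omega_0$
and a value $\mathbf t_*$ with $\omega_0\xi=\omega(\mathbf t_*)^{-1}\eta$. The
map
\begin{equation}
 \Psi(\mathbf t)=\omega(\mathbf t)\,\omega_0\,\xi
\end{equation}
satisfies $\Psi(\mathbf t_*)=\eta$. Differentiating the identity
$\omega(\mathbf t)\,\omega(\mathbf t)^{-1}\eta=\eta$ shows that its Jacobian at
$\mathbf t_*$ is invertible.

Finally, smooth all the impulses as in Eq.~\eqref{smoothing}. The resulting maps
$\Psi_\epsilon$ are continuous and converge uniformly to $\Psi$ on a small
closed ball about $\mathbf t_*$. By the stability of the Brouwer degree,
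$\Psi_\epsilon(\mathbf t)=\eta$ has a solution for small $\epsilon$. This is the
required smooth pulse.

The result applies to a ring sampled by any number of particles, such as the
$256$ used in Ref.~\cite{carneiro2}, once their images under $\mathbb D_m$ are
included. They can be left permanently on any flower $\rho(\theta)e^{i\theta}$
with $\rho$ positive and symmetric. They can also be left on a looped
hypotrochoid, provided that their final positions are distinct and off the axis.

\section{Conclusions}

We have described the exact response of particle rings to a single polynomial
mode $m\geq3$. The nearly pure patterns of Ref.~\cite{carneiro2} are a property
of weak pulses, for which the harmonic $qm$ is delayed to order $n_q$ and the
first overtone appears only at fourth order. For general pulses, the selection
rule $n=qm$ and the reflection symmetry are the only restrictions on the radial
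spectrum, up to arbitrarily small errors. In particular, the number of petals
need not equal the order of the wave.

The memory depends on whether the distribution of particles is continuous or
finite. Every nonzero pulse gives VM to almost every surviving particle,
whatever its temporal moments. Any finite set of particles can nevertheless be
given exact DM with an arbitrary symmetric pattern.

The pulses constructed in Secs.~\ref{strong} and \ref{finite} are strong and
change sign many times, and we have not estimated their size. For a continuous
ring we have prescribed the radial displacement while keeping the tangential one
small, so general looped curves are not covered. It also remains open whether a
smooth pulse can leave an entire continuous ring at rest at one of the
exceptional radii allowed by Sec.~\ref{nogo}.

\begin{thebibliography}{99}

\bibitem{christodoulou}
D.~Christodoulou, Nonlinear nature of gravitation and gravitational-wave
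experiments, Phys. Rev. Lett. \textbf{67}, 1486 (1991).

\bibitem{thorne}
K.~S. Thorne, Gravitational-wave bursts with memory: The Christodoulou effect,
Phys. Rev. D \textbf{45}, 520 (1992).

\bibitem{zhang2017}
P.-M. Zhang, C.~Duval, G.~W. Gibbons and P.~A. Horvathy, The memory effect for
plane gravitational waves, Phys. Lett. B \textbf{772}, 743 (2017).

\bibitem{zhang2024}
P.-M. Zhang and P.~A. Horvathy, Displacement within velocity effect in
gravitational wave memory, Ann. Phys. \textbf{470}, 169784 (2024).

\bibitem{achour}
J.~Ben Achour and J.-P. Uzan, Displacement versus velocity memory effects from a
gravitational plane wave, JCAP \textbf{08}, 004 (2024).

\bibitem{podolsky1998}
J.~Podolsk\'y and K.~Vesel\'y, Chaos in pp-wave spacetimes, Phys. Rev. D
\textbf{58}, 081501 (1998).

\bibitem{rossetto}
P.~H.~B. Rossetto, V.~C. de Andrade and D.~M\"uller, Wada boundaries in generic
polynomial pp-wave spacetimes, arXiv:2601.09101.

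\bibitem{podolsky1999}
J.~Podolsk\'y and K.~Vesel\'y, Smearing of chaos in sandwich pp-waves, Class.
Quantum Grav. \textbf{16}, 3599 (1999), arXiv:gr-qc/9909012.

\bibitem{carneiro1}
F.~L. Carneiro, H.~P. de Carvalho, M.~P. Lobo and L.~A. Cabral, Memory effect
for generalized modes in pp-wave spacetimes, Phys. Rev. D \textbf{114}, 104076
(2026), arXiv:2603.27042.

\bibitem{carneiro2}
F.~L. Carneiro, H.~P. de Carvalho, L.~A. Cabral and M.~P. Lobo, Analytical and
spectral characterization of floral patterns in higher-order polynomial
pp-waves, arXiv:2609.25459.

\bibitem{agrachev}
A.~A. Agrachev and Yu.~L. Sachkov, \textit{Control Theory from the Geometric
Viewpoint} (Springer, Berlin, 2004), Chaps. 5 and 8.

\bibitem{sarychev}
A.~Agrachev and A.~Sarychev, Control in the spaces of ensembles of points,
arXiv:1907.00905.

\bibitem{kazandjian}
B.~Kazandjian, E.~Pozzoli and M.~Sigalotti, Orbits and attainable Hamiltonian
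diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960.

\bibitem{landau}
L.~D. Landau and E.~M. Lifshitz, \textit{Mechanics}, 3rd ed. (Pergamon, Oxford,
1976), Sec.~30.

\bibitem{rose}
H.~Rose, Correction of aperture aberrations in magnetic systems with threefold
symmetry, Nucl. Instrum. Methods \textbf{187}, 187 (1981).

\bibitem{kidger}
P.~Kidger and T.~Lyons, Universal approximation with deep narrow networks,
arXiv:1905.08539.

\bibitem{lobry}
C.~Lobry, Controllability of nonlinear systems on compact manifolds, SIAM J.
Control \textbf{12}, 1 (1974).

\bibitem{krener}
A.~J. Krener, A generalization of Chow's theorem and the bang-bang theorem to
nonlinear control problems, SIAM J. Control \textbf{12}, 43 (1974).

\end{thebibliography}

\end{document}
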